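\documentclass[final,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator\gr{gr}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Span{Span}
\DeclareMathOperator\NW{NW}
\DeclareMathOperator\NE{NE}
\DeclareMathOperator\SW{SW}
\DeclareMathOperator\SE{SE}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\bp{\mathbf p}
\newcommand\cH{\mathcal H}
\newcommand\inv{^{-1}}
\newcommand\gu{\underline g}
\newcommand\cu{\underline \chi}
\newcommand\qmn{\mathcal O_q(M_N(\kk))}
\newcommand\qas{\kk_\bp[u_1,\hdots,u_t]}

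\title{Rank bounds for actions of quantum linear spaces via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Cline and Gaddis on the rank of a bosonization of a quantum linear space acting on a quantum affine space or a quantum matrix algebra.
By passing to leading terms, we replace each skew-primitive generator with a single matrix unit acting on a quantum affine space.
Both bounds then follow from one formula for the associated grouplike element, with no need to classify actions of generalized Taft algebras.
\end{abstract}

\maketitle

\section{Introduction}

One measure of the quantum symmetry of an algebra is the number of skew-primitive generators in a pointed Hopf algebra that acts on it.
The first case to consider is that of bosonizations of quantum linear spaces \cite{AS}, where these generators commute up to scalars and their number is called the rank.

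Gaddis, Won, and Yee determined the linear actions of Taft algebras on quantum planes \cite{GWY}.
Building on this, Cline and Gaddis \cite{CG} found sharp bounds on the rank for quantum affine spaces and for quantum matrix algebras.
Their proof, the only one we know of, has two stages for each family.
They first classify the actions of rank one, and then decide which of these can occur together.
For quantum matrices, both stages are carried out separately in size two and in larger sizes, and each bound is extracted from an $8\times 8$ table of compatibility conditions.

Here we prove the same bounds by keeping only one matrix entry of each skew-primitive generator.
On a quantum affine space, that entry and the scalar $\lambda$ in the relation $gx=\lambda xg$ determine the grouplike element $g$, and the first bound follows at once.
A quantum matrix algebra degenerates to a quantum affine space, so the same formula for $g$ applies.
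The eigenvalues of $g$ must now form a matrix of rank one, and its adjacent $2\times 2$ minors tell us where the entry can lie.
The pigeonhole principle then gives the second bound.

Several ingredients come from earlier work.
The use of a directed graph, and the observation that at most two generators can share a column, are from \cite[Lemma 3.12, Theorem 3.13]{CG}.
The formula in Lemma \ref{lem.formula} occurs in the computations of \cite{CG}. It is also the linear case of Jordan's description of skew derivations of quantum affine spaces, which proceeds through homogeneous components \cite{J}.
Degenerating a quantum algebra to a quantum affine space is a standard technique going back to De Concini and Kac \cite{DK}.
What we add is the degeneration of the whole action and the argument with adjacent minors.
Beyond the basic properties of the algebras recalled in Section \ref{sec.prelim}, our proofs use no outside results.

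\section{Preliminaries}
\label{sec.prelim}

We work over an algebraically closed field $\kk$ of characteristic zero.
The algebras $A$ on which we act are graded, with $A_{(0)}=\kk$, and are generated by the finite-dimensional space $A_{(1)}$.

\subsection{Quantum algebras}
Let $\bp=(p_{ij})$ be a $t\times t$ matrix over $\kk^\times$ with $p_{ii}=p_{ij}p_{ji}=1$.
The {\sf quantum affine space} $\qas$ has defining relations $u_iu_j=p_{ij}u_ju_i$.
It is a domain, and the ordered monomials form a basis.

For $q\in\kk^\times$, the {\sf quantum matrix algebra} $\qmn$ has generators $Y_{ab}$, $1\leq a,b\leq N$, and the following defining relations, in which $a<c$ and $b<d$:
\begin{gather*}
Y_{ab}Y_{ad}=qY_{ad}Y_{ab},\qquad Y_{ab}Y_{cb}=qY_{cb}Y_{ab},\qquad Y_{ad}Y_{cb}=Y_{cb}Y_{ad},\\
Y_{ab}Y_{cd}-Y_{cd}Y_{ab}=(q-q\inv)Y_{ad}Y_{cb}.
\end{gather*}
The lexicographically ordered monomials in the $Y_{ab}$ form a basis \cite[Theorem 3.5.1]{PW}.
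We write $\cH\cong(\kk^\times)^{2N-1}$ for the group of automorphisms $Y_{ab}\mapsto\alpha_{ab}Y_{ab}$, where $(\alpha_{ab})$ is a rank one matrix with nonzero entries, and $\tau$ for the automorphism $Y_{ab}\mapsto Y_{ba}$.

\subsection{Quantum linear spaces}
Fix a finite abelian group $G$, elements $g_1,\hdots,g_\theta\in G$, and characters $\chi_1,\hdots,\chi_\theta$ of $G$ such that $\chi_s(g_r)\chi_r(g_s)=1$ for $r\neq s$ and $m_r:=\ord(\chi_r(g_r))\geq2$.
The corresponding {\sf bosonization} $B(G,\gu,\cu)$, of {\sf rank} $\theta$, is obtained from $\kk G$ by adjoining $x_1,\hdots,x_\theta$ subject to
\[ hx_r=\chi_r(h)x_rh\quad(h\in G),\qquad x_rx_s=\chi_s(g_r)x_sx_r\quad(r\neq s),\qquad x_r^{m_r}=0.\]
It is a Hopf algebra in which the elements of $G$ are grouplike, the $x_r$ are nonzero, and $\Delta(x_r)=g_r\otimes x_r+x_r\otimes1$ \cite{AS}.

\subsection{Hopf actions}
An {\sf action} of $B(G,\gu,\cu)$ on $A$ is a left module algebra structure.
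It is {\sf linear} if the $g_r$ and $x_r$ preserve $A_{(1)}$, and {\sf inner faithful} if the only Hopf ideal annihilating $A$ is zero.
Since $x_r$ generates a Hopf ideal, it acts nontrivially in any inner faithful action.

For an automorphism $g$ of $A$, a {\sf $g$-derivation} is a linear map $x:A\rightarrow A$ with $x(ff')=g(f)x(f')+x(f)f'$.
The following definition records all that we use about an action.

\begin{definition}
A {\sf system} of rank $\theta$ on $A$ consists of graded automorphisms $g_1,\hdots,g_\theta$, nonzero degree-preserving $g_r$-derivations $x_r$, and scalars $\zeta_{rs}\in\kk^\times$ such that, with $\lambda_r:=\zeta_{rr}$,
\begin{enumerate}
\item[(S1)] $g_rx_s=\zeta_{rs}x_sg_r$ and $\lambda_r^2\neq1$ for all $r,s$;
\item[(S2)] $\zeta_{rs}\zeta_{sr}=1$ for $r\neq s$;
\item[(S3)] $x_rx_s=\zeta_{rs}x_sx_r$ for $r\neq s$.
\end{enumerate}
In rank one we drop the subscripts and write $(g,x,\lambda)$.
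\end{definition}

A linear action of $B(G,\gu,\cu)$ in which every $m_r\geq3$ and every $x_r$ acts nontrivially gives a system with $\zeta_{rs}=\chi_s(g_r)$.

Fix a basis $u_1,\hdots,u_t$ of $A_{(1)}$.
If $u_i$ has nonzero coefficient in $x(u_j)$, we call $j\rightarrow i$ an {\sf arrow} of $x$, with {\sf tail} $j$ and {\sf head} $i$.
Now give each $u_i$ a weight $w(i)$ in $\ZZ^n$, ordered lexicographically, and give the arrow $j\rightarrow i$ the weight $w(i)-w(j)$.
Let $F_\gamma$ be the span of the words in the $u_i$ of total weight at most $\gamma$, and let $\gr_wA$ be the associated graded algebra of this filtration.
It inherits the grading by degree, and the symbols of the $u_i$ form a basis in degree one.
If the relations of $A$ are homogeneous for $w$, then $\gr_wA=A$.

\begin{lemma}
\label{lem.lead}
Suppose $A$ carries a system in which each $g_r$ sends each $u_j$ to a multiple of a generator of the same weight.
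Then $\gr_wA$ carries a system with the same scalars and the same matrices for the $g_r$, in which the matrix of each $x_r$ retains only its arrows of maximal weight.
\end{lemma}

\begin{proof}
Let $d_r$ be the maximal weight of an arrow of $x_r$.
We have $g_r(F_\gamma)=F_\gamma$, and so $x_r(F_\gamma)\subset F_{\gamma+d_r}$ by the Leibniz rule.
Thus $g_r$ and $x_r$ induce maps on $\gr_wA$ of weights $0$ and $d_r$.
These have the stated matrices, so the induced $x_r$ is nonzero.
In the Leibniz rule, in (S1), and in (S3), all terms shift the filtration by the same amount. Hence these identities pass to the induced maps.
\end{proof}

\subsection{Results}
We prove the two theorems below. They are \cite[Theorem 3.13]{CG} and \cite[Theorems 4.8 and 4.18]{CG}, respectively.

\begin{theorem*}[Theorem \ref{thm.affine}]
Let $t\geq2$ and $\ord(p_{ij})\geq3$ for all $i\neq j$.
If $B(G,\gu,\cu)$, with all $m_r\geq3$, has a linear inner faithful action on $\qas$, then its rank is at most $2(t-1)$.
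\end{theorem*}

\begin{theorem*}[Theorem \ref{thm.matrix}]
Let $q\neq\pm1$.
Suppose $B(G,\gu,\cu)$, with all $m_r\geq3$, has a linear action on $\qmn$ in which every $g_r$ acts through $\cH\rtimes\langle\tau\rangle$ and no $x_r$ acts as zero.
Then its rank is at most $3$ if $N=2$, and at most $2(N-1)$ if $N\geq3$.
\end{theorem*}

In each case the action gives a system of the same rank, so it is enough to bound the rank of a system.

\section{Quantum affine spaces}

In this section $R=\qas$. We place no condition on $\bp$ until Theorem \ref{thm.affine}, since parameters equal to $1$ will arise from quantum matrices.
The first lemma serves only to show that the $g_r$ are diagonal.

\begin{lemma}
\label{lem.perm}
Let $(g,x,\lambda)$ be a system on $R$ with $g(u_k)=\alpha_ku_{\sigma k}$ for a permutation $\sigma$.
Then $\sigma$ is the identity or a transposition.
\end{lemma}

\begin{proof}
Applying $x$ to $u_ku_i=p_{ki}u_iu_k$ gives
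\begin{equation}
\label{eq.leibniz}
\alpha_ku_{\sigma k}\,x(u_i)+x(u_k)\,u_i=p_{ki}\bigl(\alpha_iu_{\sigma i}\,x(u_k)+x(u_i)\,u_k\bigr).
\end{equation}
We will also use that if $f$ is a nonzero element of a quantum affine space and $a\neq b$, then $u_af$ and $fu_b$ are linearly independent. Indeed, their leading monomials differ.

Suppose $\sigma$ is neither the identity nor a transposition, and let $k$ be any index moved by $\sigma$.
There is a moved index $i$ with $\{i,\sigma i\}\neq\{k,\sigma k\}$.
In the quantum affine space $R/(u_k,u_{\sigma k})$, the image $f$ of $x(u_k)$ satisfies $fu_i=p_{ki}\alpha_iu_{\sigma i}f$ by \eqref{eq.leibniz}.
At most one of $u_i,u_{\sigma i}$ vanishes in this quotient, so $f=0$. Thus
\[ x(u_k)=a_ku_k+b_ku_{\sigma k}\qquad\text{for every moved $k$, with $a_k,b_k\in\kk$.}\]

Fix a moved $k$. We claim that $x(u_k)=0$.
If $\sigma^2k=k$, then $g^2$ is a scalar on $\Span\{u_k,u_{\sigma k}\}$, and the claim follows from $g^2x=\lambda^2xg^2$.
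Otherwise take $i=\sigma k$, so that $k,i,\sigma i$ are distinct.
The coefficients of $u_ku_i$ and $u_i^2$ in \eqref{eq.leibniz} give $a_k=a_i$ and $b_k=-\alpha_ka_i$, while the coefficient of $u_i$ in $gx(u_k)=\lambda xg(u_k)$ gives $a_k=\lambda a_i$.
Hence $a_k=a_i=b_k=0$, as claimed.

For arbitrary $i$, \eqref{eq.leibniz} now reads $\alpha_ku_{\sigma k}\,x(u_i)=p_{ki}\,x(u_i)\,u_k$, which forces $x(u_i)=0$.
This contradicts $x\neq0$.
\end{proof}

\begin{lemma}
\label{lem.formula}
Let $(g,x,\lambda)$ be a system on $R$ with $g(u_k)=\alpha_ku_k$, and let $j\rightarrow i$ be an arrow of $x$.
Then $\alpha_i=\lambda\alpha_j$, so $i\neq j$, and
\begin{equation}
\label{eq.formula}
\alpha_k=p_{ik}\,p_{kj}\,\lambda^{-\delta_{jk}}\qquad\text{for all $k$.}
\end{equation}
\end{lemma}

\begin{proof}
The equality $\alpha_i=\lambda\alpha_j$ is immediate from $gx=\lambda xg$.
For $k\neq j$, apply $x$ to $u_ju_k=p_{jk}u_ku_j$ and reduce modulo $u_j$ to get $x(u_j)\,u_k\equiv p_{jk}\alpha_k\,u_k\,x(u_j)$.
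The coefficient of $u_ku_i$ gives $p_{ik}=p_{jk}\alpha_k$.
In particular $\alpha_i=p_{ij}$, so $\alpha_j=p_{ij}\lambda\inv$.
\end{proof}

\begin{proposition}
\label{prop.arrows}
Given a system on $R$ with every $g_r$ diagonal, one can choose an arrow of each $x_r$ so that
\begin{enumerate}
\item no head of a chosen arrow is the tail of a chosen arrow;
\item if $r\neq s$ and the arrows chosen for $x_r$ and $x_s$ have the same tail, then $\lambda_r\lambda_s=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w(i)$ be the $i$th standard basis vector of $\ZZ^t$.
Then $\gr_wR=R$, and since no arrow is a loop, distinct arrows have distinct weights.
By Lemma \ref{lem.lead}, we may therefore assume that each $x_r$ has exactly one arrow.

(1) If $x_r$ has arrow $j\rightarrow i$ and $x_s$ has arrow $i\rightarrow k$, then $r\neq s$ and $x_sx_r(u_j)\neq0=x_rx_s(u_j)$. This contradicts (S3).

(2) Let $x_r$ and $x_s$ have arrows $j\rightarrow i$ and $j\rightarrow k$.
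By (S1), $\zeta_{rs}$ is the ratio of the eigenvalues of $g_r$ on $u_k$ and $u_j$.
So \eqref{eq.formula} gives $\zeta_{rs}=\lambda_r\,p_{ik}p_{kj}p_{ji}$, and symmetrically $\zeta_{sr}=\lambda_s\,p_{ki}p_{ij}p_{jk}$.
Hence $\lambda_r\lambda_s=\zeta_{rs}\zeta_{sr}=1$.
\end{proof}

\begin{theorem}
\label{thm.affine}
If $p_{ij}^2\neq1$ for all $i\neq j$, then a system on $R$ has rank $\theta\leq2(t-1)$.
\end{theorem}

\begin{proof}
Let $g$ be one of the $g_r$ and write $g(u_i)=\sum_kc_{ki}u_k$.
For $i\neq j$, the coefficient of $u_k^2$ in $g(u_i)g(u_j)=p_{ij}g(u_j)g(u_i)$ shows that $c_{ki}c_{kj}=0$.
So the invertible matrix $(c_{ki})$ is monomial (cf.\ \cite[Lemma 3.5(e)]{KKZ}), and its permutation $\sigma$ satisfies $p_{\sigma i,\sigma j}=p_{ij}$.
As $p_{ji}\neq p_{ij}$ for $i\neq j$, $\sigma$ is not a transposition. By Lemma \ref{lem.perm}, $g$ is diagonal.

Assume $\theta\geq1$ and choose arrows as in Proposition \ref{prop.arrows}.
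Some index is a head, so at most $t-1$ indices are tails.
Each tail is used by at most two of the $x_r$, because $\lambda_r\lambda_s=\lambda_r\lambda_{s'}=\lambda_s\lambda_{s'}=1$ would imply $\lambda_r^2=1$.
\end{proof}

\section{Quantum matrix algebras}

Let $N\geq2$ and $q\neq\pm1$.
The indices $i,j,k$ now range over the {\sf cells} $(a,b)$ of an $N\times N$ matrix.
Let $R$ be the quantum affine space on generators $Y_{ab}$ with parameters
\[ p_{(a,b),(c,d)}=\begin{cases} q^{\sgn(d-b)} & \text{if $a=c$,}\\ q^{\sgn(c-a)} & \text{if $b=d$,}\\ 1 & \text{otherwise.}\end{cases}\]
Give $Y_{ab}$ the integer weight $w(a,b)=ab$.
If $a<c$ and $b<d$, then $ad+cb<ab+cd$, so the symbols of the $Y_{ab}$ in $\gr_w\qmn$ satisfy the relations of $R$.
By the monomial bases, the two algebras have equal dimension in each degree. Therefore
\begin{equation}
\label{eq.gr}
\gr_w\qmn=R.
\end{equation}
Since $w(a,b)=w(b,a)$, Lemma \ref{lem.lead} applies whenever the $g_r$ lie in $\cH\rtimes\langle\tau\rangle$.

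\begin{lemma}
\label{lem.notau}
If $(g,x,\lambda)$ is a system on $\qmn$ with $g\in\cH\rtimes\langle\tau\rangle$, then $g\in\cH$.
\end{lemma}

\begin{proof}
If not, then $g(Y_{ab})=\alpha_{ab}Y_{ba}$ with $(\alpha_{ab})$ of rank one.
Pass to $R$ using Lemma \ref{lem.lead} and \eqref{eq.gr}.
The permutation of $g$ exchanges $\binom N2$ pairs of cells, so $N=2$ by Lemma \ref{lem.perm}.

On $\Span\{Y_{12},Y_{21}\}$, $g$ has eigenvectors $Z_\pm$ with eigenvalues $\pm\mu$, where $\mu^2=\alpha_{12}\alpha_{21}=\alpha_{11}\alpha_{22}$.
The presentation of $R$ is unchanged if we replace $Y_{12},Y_{21}$ by $Z_+,Z_-$, so we may apply Lemma \ref{lem.formula} to an arrow of $x$ in the new basis.
If its tail were $Y_{11}$ or $Y_{22}$, then \eqref{eq.formula} would give $Z_+$ and $Z_-$ the same eigenvalue.
So the tail is, say, $Z_+$.
The head is not $Z_-$, since $\lambda\neq-1$. Hence it is $Y_{11}$ or $Y_{22}$, and \eqref{eq.formula} gives $\alpha_{11}=q$, $\alpha_{22}=q\inv$, and $-\mu=q^{\pm1}$.
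But then $q^{\pm2}=\mu^2=\alpha_{11}\alpha_{22}=1$, a contradiction.
\end{proof}

The next result takes the place of the classifications in \cite[Propositions 4.4 and 4.11]{CG}.
The {\sf transpose} of an arrow is obtained by applying $(a,b)\mapsto(b,a)$ to its head and its tail.

\begin{proposition}
\label{prop.list}
Let $(g,x,\lambda)$ be a system on $R$ with $g(Y_k)=\alpha_kY_k$, where the matrix $(\alpha_k)$ has rank one.
Up to transposition, every arrow of $x$ is on the following list, and $\lambda$ has the value shown.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|rl|c|l|}
\hline
& \text{arrow} & \lambda & \text{range}\\ \hline
e_\ell: & (\ell+1,1)\rightarrow(\ell,1) & q^2 & 1\leq\ell<N\\
f_\ell: & (\ell,N)\rightarrow(\ell+1,N) & q^{-2} & 1\leq\ell<N\\ \hline
e': & (1,1)\rightarrow(1,N) & q^2 & \\
f': & (N,N)\rightarrow(N,1) & q^{-2} & \\ \hline
e'': & (1,1)\rightarrow(2,2) & q^4 & N=2\text{ only}\\
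f'': & (2,2)\rightarrow(1,1) & q^{-4} & N=2\text{ only}\\ \hline
\end{array}
\]
\end{proposition}

\begin{proof}
A {\sf square} is a block of cells $S=\{c,c+1\}\times\{d,d+1\}$ with $1\leq c,d<N$.
For a function $\phi$ from cells to $\kk^\times$, set
\[ \partial\phi(S)=\frac{\phi(c,d)\,\phi(c+1,d+1)}{\phi(c,d+1)\,\phi(c+1,d)}.\]
Write $\NW(k),\NE(k),\SW(k),\SE(k)$ for the squares in which the cell $k$ is the bottom right, bottom left, top right, and top left entry, respectively.
When $k$ is on the boundary of the matrix, some of these do not exist.

Let $j\rightarrow i$ be an arrow, and put $\phi(k)=p_{ik}$ and $\psi(k)=p_{jk}\lambda^{\delta_{jk}}$.
By \eqref{eq.formula} we have $\phi=\alpha\psi$, and $\partial\alpha=1$ because $\alpha$ has rank one. Hence
\[ \partial\phi=\partial\psi.\]
Now $\phi$ equals $q$ directly to the right of or below $i$, equals $q\inv$ directly to the left of or above $i$ (at any distance), and equals $1$ elsewhere.
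So $\partial\phi=1$ on squares not containing $i$, and likewise $\partial\psi=1$ on squares not containing $j$.
On the remaining squares, arranged by compass direction, the values are
\[
\partial\phi\text{ around }i:\quad
\begin{array}{c|c} q^2 & 1\\ \hline 1 & q^{-2}\end{array}
\qquad\qquad
\partial\psi\text{ around }j:\quad
\begin{array}{c|c} \lambda q^2 & \lambda\inv\\ \hline \lambda\inv & \lambda q^{-2}\end{array}
\]
It remains to match these two patterns. Write $j=(a,b)$.

Suppose first that $j\neq(1,1),(N,N)$.
Then $\NE(j)$ or $\SW(j)$ exists, and after transposing we may assume that $\NE(j)$ does. That is, $a>1$ and $b<N$.
The value on $\NE(j)$ is $\lambda\inv\neq1$, so this square is $\SE(i)$ or $\NW(i)$.
\begin{itemize}
\item If it is $\SE(i)$, then $i=(a-1,b)$ and $\lambda=q^2$. Were $b>1$, the square $\NW(j)=\SW(i)$ would give $1=\lambda q^2=\lambda^2$. So $b=1$, and the arrow is $e_{a-1}$.
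\item If it is $\NW(i)$, then $i=(a,b+1)$ and $\lambda=q^{-2}$. Were $a<N$, the square $\SE(j)=\SW(i)$ would give $1=\lambda q^{-2}=\lambda^2$. So $a=N$, and the arrow is the transpose of $f_b$.
\end{itemize}

Next let $j=(1,1)$. Then $\partial\phi=1$ on every square other than $\SE(j)$.
As $i\neq j$ and $q^{-2}\neq1$, the square $\SE(i)$ cannot exist, so $i$ lies in the last row or the last column.
If $\NW(i)$ does not exist either, then $i$ is $(1,N)$ or $(N,1)$, and $\lambda q^{-2}=1$. This gives $e'$ or its transpose.
If $\NW(i)$ exists, it must be $\SE(j)$. Then $i=(2,2)$, $N=2$, and $\lambda q^{-2}=q^2$, which gives $e''$.

The case $j=(N,N)$ follows, since both patterns are preserved by a half turn combined with $q\leftrightarrow q\inv$.
\end{proof}

\begin{theorem}
\label{thm.matrix}
A system on $\qmn$ with every $g_r\in\cH\rtimes\langle\tau\rangle$ has rank $\theta\leq3$ if $N=2$, and $\theta\leq2(N-1)$ if $N\geq3$.
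\end{theorem}

\begin{proof}
By Lemma \ref{lem.notau}, every $g_r$ lies in $\cH$.
The relations of $\qmn$ are homogeneous when $Y_{ab}$ has weight $\varepsilon_a+\varepsilon_{N+b}$, where $\varepsilon_1,\hdots,\varepsilon_{2N}$ is the standard basis of $\ZZ^{2N}$.
So by Lemma \ref{lem.lead} we may assume that each $x_r$ is homogeneous for this grading.
Now pass to $R$ using Lemma \ref{lem.lead} and \eqref{eq.gr}, and choose arrows as in Proposition \ref{prop.arrows}.
The $r$th chosen arrow is an arrow of $x_r$. It appears in Proposition \ref{prop.list}, up to transposition, and so it determines $\lambda_r$.
Since $\lambda_r^2\neq1$, Proposition \ref{prop.arrows} (2) shows that the $\theta$ chosen arrows are distinct.

We claim that $e_\ell$ and $f_\ell$ are not both chosen.
Suppose they are arrows of $x_r$ and $x_s$, respectively, and work in $\qmn$.
By homogeneity, $x_r(Y_{\ell N})=0$, while $x_r(Y_{\ell+1,1})$ and $x_s(Y_{\ell N})$ are nonzero multiples of $Y_{\ell1}$ and $Y_{\ell+1,N}$.
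Evaluating (S3) at $Y_{\ell N}$ gives $x_r(Y_{\ell+1,N})=0$.
Applying $x_r$ to $Y_{\ell+1,1}Y_{\ell+1,N}=qY_{\ell+1,N}Y_{\ell+1,1}$ then shows that $Y_{\ell1}Y_{\ell+1,N}$ and $Y_{\ell+1,N}Y_{\ell1}$ are proportional.
This is false, because their difference $(q-q\inv)Y_{\ell N}Y_{\ell+1,1}$ is not a multiple of $Y_{\ell1}Y_{\ell+1,N}$. The claim follows.

For $1\leq\ell<N$ let $P_\ell=\{e_\ell,f_\ell\}$, and then add $e'$ to $P_1$ and $f'$ to $P_{N-1}$.
The arrow $e'$ runs from the head of $e_1$ to the tail of $f_1$, so by Proposition \ref{prop.arrows} (1) it cannot be chosen together with either.
Likewise $f'$ runs from the head of $f_{N-1}$ to the tail of $e_{N-1}$.
Thus $P_\ell$ contains at most one chosen arrow, unless $N=2$ and both $e'$ and $f'$ are chosen.
Exchanging rows and columns gives the corresponding statement for the transposed sets $P_\ell^T$.

If $N\geq3$, the $2(N-1)$ sets $P_\ell,P_\ell^T$ contain every chosen arrow, and we are done.

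Let $N=2$. By Proposition \ref{prop.arrows} (1), at most one of $e'',f''$ is chosen.
Hence $\theta\leq3$, except possibly when both $e',f'$, or both of their transposes, are chosen.
In that event the diagonal cells are tails and the other two cells are heads, so every chosen arrow runs from a diagonal cell to an off-diagonal one.
Two such arrows with the same tail would have the same $\lambda$, contrary to Proposition \ref{prop.arrows} (2).
So in this case $\theta=2$.
\end{proof}

\section{Additional results}

For quantum affine spaces, a little more counting removes the need for any relation among the $x_r$.

\begin{proposition}
\label{prop.lift}
Theorem \ref{thm.affine} remains true if \textup{(S3)} is omitted from the definition of a system.
\end{proposition}

\begin{proof}
The proof that the $g_r$ are diagonal did not use (S3).
Choose any arrow of each $x_r$.
If $r\neq s$ and the chosen arrows are $j\rightarrow i$ and $\ell\rightarrow k$, then (S1) and \eqref{eq.formula} give
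$\zeta_{rs}=p_{ik}p_{kj}p_{j\ell}p_{\ell i}\,\lambda_r^{\delta_{j\ell}-\delta_{jk}}$. Hence
\[ 1=\zeta_{rs}\zeta_{sr}=\lambda_r^{\delta_{j\ell}-\delta_{jk}}\,\lambda_s^{\delta_{j\ell}-\delta_{i\ell}}.\]
If $\ell=j$, this says $\lambda_r\lambda_s=1$.
If $\ell=i$, it forces $j=k$, because $\lambda_s\neq1$, and again $\lambda_r\lambda_s=1$.
No three of the $\lambda_r$ are pairwise inverse.
So each index is used at most twice as a tail, and at most once if it is also a head.
If some index is not a tail, then $\theta\leq2(t-1)$.
Otherwise there are at least two heads, as no arrow is a loop, and again $\theta\leq2t-2$.
\end{proof}

The liftings of a quantum linear space constructed in \cite{AS} differ from $B(G,\gu,\cu)$ only in the relations for $x_r^{m_r}$ and $x_rx_s$.
So when all $m_r\geq3$ and all $p_{ij}^2\neq1$ ($i\neq j$), the bound $2(t-1)$ holds for their linear inner faithful actions as well.
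This answers a special case of \cite[Question 6.1]{CG}.

\section{Questions and remarks}

Examples attaining the bounds in Theorems \ref{thm.affine} and \ref{thm.matrix} are given in \cite{CG}.
Because our argument discards all but one entry of each $x_r$, it does not recover the complete lists of rank one actions obtained there.

Condition (S3) cannot be omitted from Theorem \ref{thm.matrix}.
For $N=2$ and $q$ a root of unity with $q^4\neq1$, the four skew derivations in \cite[Proposition 4.4]{CG} that shift a row or a column together satisfy (S1) and (S2).
On the other hand, Lemma \ref{lem.formula} and Proposition \ref{prop.list} concern one skew-primitive element at a time, so they are available for other pointed Hopf algebras.

\begin{question}
What bounds on the rank do Lemma \ref{lem.formula} and Proposition \ref{prop.list} yield when (S2) and (S3) are replaced by the relations of a pointed Hopf algebra of finite Cartan type?
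\end{question}

\end{document}
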